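\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ei}{\mathbb E_\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pw}{\mathsf P}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
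\DeclareMathOperator{\tr}{tr}

\title{Spherical Witt vectors beyond perfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolaus and Yakerson obtained the spherical Witt vectors of a perfect $\Fp$-algebra by completing a spherical monoid algebra. We extend this to imperfect rings. Let $A$ be a $p$-adic lift, with Frobenius, of an $\Fp$-algebra that locally has a finite $p$-basis. We write down a limit $\Ss_A$ of completed spherical group algebras and prove that it lifts $A$ to the sphere exactly when the Frobenius is ordinary. In that case it is the only lift of the $\delta$-ring $A$, and its maps to any flat $\Ei$-ring are the maps of $\delta$-rings on $\pi_0$. Along the way we compute the strict units of every flat $p$-complete $\Ei$-ring.
\end{abstract}

\maketitle

Fix a prime $p$. A perfect $\Fp$-algebra $R$ has exactly one $p$-complete, $p$-torsion free lift, its ring of Witt vectors $W(R)$, and the Frobenius lifts to it in exactly one way. For an imperfect ring these data have to be chosen. By a \emph{$\delta$-lift} of $R$ we mean a $p$-complete, $p$-torsion free ring $A$ with $A/p=R$, together with a ring endomorphism of the form $\varphi(a)=a^p+p\delta(a)$.

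For perfect $R$, Cuntz and Deninger \cite{CD} showed that $W(R)$ is a completion of the monoid ring $\Z[R]$. Lurie \cite[Example 5.2.7]{Ell} lifted $W(R)$ to an $\Ei$-ring $\Ss_{W(R)}$, and Nikolaus and Yakerson \cite[Theorem 1]{NY} proved that
\begin{equation}\label{eq:NY}
\Ss_{W(R)}\simeq \Ss[R]^\wedge_I,\qquad I=\fib(\Ss[R]\to R).
\end{equation}
Here, for a map of $\Ei$-rings $P\to R$ with fibre $I$, one writes $I^k$ for the $k$-th tensor power of $I$ over $P$ and $P^\wedge_I=\lim_kP/I^k$. The $P/I^k$ are the partial totalizations of the Amitsur complex, hence $\Ei$-rings \cite[Section 2.1]{MNN}. The proof of \eqref{eq:NY} needs $R$ to be perfect, as does the variant by Schlank recorded in \cite{NY}. The extensions of spherical Witt vectors by Antieau \cite{Ant} and by Burklund and Subramanian \cite{BS2} also concern perfect objects.

The generators in \eqref{eq:NY} are the solutions of $\varphi(a)=a^p$. A $\delta$-lift of an imperfect ring may have no nonconstant unit with this property (Remark \ref{rem:exotic}). Our remedy is to solve the equation in the derived sense. For a $\delta$-lift $A$ put
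\[
M^n(A)=\{(u,w_0,\dots,w_n)\in A^\times\times(1+pA)^{n+1}\ :\ \varphi(u)=u^pw_0\cdots w_n\}.
\]
This is a cosimplicial abelian group: a map $f\colon[n]\to[m]$ fixes $u$ and sends $(w_i)_i$ to $(\prod_{f(i)=j}w_i)_j$. The coordinate $u$ gives maps $\Ss[M^n(A)]\to A\to R$.

Every \'etale $R$-algebra has a unique $\delta$-lift over $A$. This defines a sheaf $\cA$ on the affine \'etale site of $R$, which reduces to the structure sheaf $\cO$. For a presheaf of spectra $\cF$ with sheafification $\cF^\#$ let $\Gamma(\cF)=\lim_mR\Gamma(\Spec R,\tau_{\le m}\cF^\#)$ be its hypercohomology. We define an $\Ei$-ring, functorial in $A$, by
\[
\Ss_A=\lim_{[n]\in\Delta}\ \lim_k\ \Gamma\big(\Ss[M^n(\cA)]/I^k\big),\qquad I=\fib(\Ss[M^n(\cA)]\to\cO).
\]
If $R$ is strictly henselian, this is simply $\lim_\Delta\Ss[M^\bullet(A)]^\wedge_I$. The maps $\Ss[M^n(\cA)]/I^k\to\cA/p^k$ give a natural map $\theta\colon\Ss_A\to A$.

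Call $R$ \emph{$p$-smooth} if it Zariski locally has a finite $p$-basis. Examples are perfect rings, smooth algebras over them, and fields $k$ with $[k:k^p]<\infty$. A $\delta$-lift of $R$ determines a $p$-linear map, the reduction of $d\varphi/p$:
\[
\xi\colon\Omega^1_R\to\Omega^1_R,\qquad \xi(da)=a^{p-1}da+d\delta(a).
\]
Following Mochizuki \cite[Chapter III]{Moc}, we call $A$ \emph{ordinary} if $R$ is $p$-smooth and the image of $\xi$ generates $\Omega^1_R$.

Finally, call an $\Ei$-ring $E$ \emph{flat} if it is connective and $p$-complete and $\ov E=\Fp\otimes_\Ss E$ is discrete. We then say that $E$ is a \emph{spherical lift} of $\ov E$. The Tate-valued Frobenius makes $\pi_0E$ a $\delta$-lift of $\ov E$, see \cite[Section 2]{CNY}.

\begin{thm}\label{thm:main}
Let $A$ be a $\delta$-lift of a $p$-smooth $\Fp$-algebra $R$. The following are equivalent:
\begin{enumerate}
\item $A$ is ordinary;
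\item $\Ss_A$ is flat and $\theta\colon\pi_0\Ss_A\to A$ is an isomorphism of $\delta$-rings;
\item $\pi_0\Ss_A\to R$ is surjective.
\end{enumerate}
\end{thm}

If $R$ is perfect, then $\Omega^1_R=0$, so $W(R)$ is ordinary. In this case $M^n=R^\times\times(1+pW(R))^{n+1}$ is cosimplicially homotopy equivalent to the constant group $R^\times$, and Theorem \ref{thm:main} becomes a local form of \eqref{eq:NY}. The same method gives a statement without sheaves, which contains \eqref{eq:NY} verbatim.

\begin{prop}\label{prop:rel}
Let $E$ be a connective $\Ei$-ring with $\ov E$ discrete, and let $\ov E\to R$ be a map of discrete rings with $L_{R/\ov E}=0$. Let $N\to(R,\cdot)$ be a map of commutative monoids such that $\ov E[N]\to R$ is surjective. Then
\[
E'=\lim_{[n]\in\Delta}E[N^{n+1}]^\wedge_I
\]
is the unique spherical lift of $R$ under $E$. For every connective $p$-complete $E$-algebra $D$ with $\pi_0D$ torsion free, $\Map_E(E',D)\simeq\Hom_{\ov E}(R,\pi_0D/p)$.
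\end{prop}

For $R$ perfect, $E=\Ss[R]$ and $N=1$, this is \eqref{eq:NY}. For an arbitrary field $R$ of characteristic $p$, one can take $N=R$ and let $E$ be the spherical polynomial ring on a $p$-basis. The existence and mapping property of such relative lifts go back to Lurie \cite[Theorem 5.2.5]{Ell}; what is added here is the formula. Unlike Proposition \ref{prop:rel}, Theorem \ref{thm:main} needs no coordinates that are already defined over $\Ss$.

To characterize $\Ss_A$ we compute the strict units of all flat rings.

\begin{thm}\label{thm:units}
For every flat $\Ei$-ring $E$, the space $\Map_{\Ei}(\Ss[\Z],E)$ is discrete, and $\pi_0$ identifies it with $\{u\in(\pi_0E)^\times:\delta(u)=0\}$.
\end{thm}

\begin{thm}\label{thm:univ}
Let $E$ and $D$ be flat $\Ei$-rings, and assume that $\pi_0E$ is ordinary. Then
\[
\Map_{\Ei}(E,D)\longrightarrow\Hom_\delta(\pi_0E,\pi_0D)
\]
is an equivalence. The same holds with $E[G]^\wedge_p$ in place of $E$, for every abelian group $G$.
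\end{thm}

Carmeli, Nikolaus and Yuan \cite{CNY} asked which $\delta$-rings lift to the sphere, and for which pairs of lifts this map is an equivalence. They proved that it is one when source and target both have the form $\Ss_{W(\kappa)}[G]^\wedge_p$, with $\kappa$ perfect and $G$ finitely generated. This gives Theorem \ref{thm:units} for such rings, the case of $\Ss_{W(\kappa)}$ being due to Carmeli \cite{Car}. See \cite{Lot,Sza} for more recent work around these questions. In Theorems \ref{thm:units} and \ref{thm:univ} the target is an arbitrary flat ring.

\begin{cor}\label{cor}
\begin{enumerate}
\item The functor $A\mapsto\Ss_A$ is an equivalence from the category of ordinary $\delta$-lifts to the $\infty$-category of flat $\Ei$-rings with ordinary $\pi_0$.
\item Every $\delta$-lift of a $p$-smooth ring $R$ is ordinary over a dense open subset of $\Spec R$.
\item For a field $k$ with $[k:k^p]<\infty$, the space of all spherical lifts of $k$ is equivalent to the groupoid of Cohen rings of $k$ with a lift of Frobenius.
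\end{enumerate}
\end{cor}

Several ideas in the proofs are borrowed. Lemma \ref{lem:adic} is a form of an argument of Quillen \cite{Qui}. Lemma \ref{lem:tot} is modelled on the \v Cech--Alexander complex of infinitesimal cohomology. Lemma \ref{lem:chart} is a variant of the multiplicative coordinates of an ordinary Frobenius lift, see \cite[Chapter III]{Moc} and \cite[Section 8]{AZ}. The symmetric power filtration of $\Z$ has been applied to strict units before, in work of Hopkins--Lurie and Rezk; see \cite{Fung}. The computation behind Corollary \ref{cor}(2) is that of Mehta and Srinivas \cite{MS}.

\section{Proofs of the results}

Tensor products are derived, and $L$ denotes the algebraic cotangent complex. A tower of connective spectra, or of presheaves of such, is \emph{null} if it is pro-zero on each $\pi_q$. Null towers are closed under extensions. The functor $\Gamma$ is exact and inverts stalkwise equivalences. Moreover $\lim_j\Gamma(\cF_j)=0$ for a null tower $\cF_j$, as one sees by exchanging the limits over $j$ and $m$ and using the finite Postnikov filtration of $\tau_{\le m}\cF_j$.

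\begin{lem}\label{lem:adic}
A surjection $P\to R$ of discrete $\Fp$-algebras determines a functorial tower $\dots\to F^1\to F^0=P$ of connective $P$-modules with
\[
F^j/F^{j+1}\simeq\LSym^j_R(L_{R/P}[-1]),
\]
such that for every discrete $R$-module $N$ the map $F^{j+q+1}\otimes_PN\to F^j\otimes_PN$ is zero on $\pi_q$.
\end{lem}

\begin{proof}
Let $J$ be the kernel. Take the standard simplicial resolution $(P_\bullet,J_\bullet)$ of the pair $(P,J)$ by free pairs $(\Fp[X,Y],(Y))$, where $X$ and $Y$ are sets of variables. Put $F^j=|J_\bullet^j|$, with ordinary powers of ideals. The formula for the graded pieces holds for free pairs, hence after realization.

The ideal $(Y)^j\subset\Fp[Y]$ has a linear resolution, so $\Tor_b^{\Fp[Y]}((Y)^j,\Fp)$ is concentrated in polynomial degree $j+b$. The inclusion $J_a^{j+1}\subset J_a^j$ therefore induces zero on $\Tor_b^{P_a}(-,N)$. These groups form the first page of a first quadrant spectral sequence converging to $\pi_{a+b}(F^j\otimes_PN)$. So each transition map strictly lowers a filtration of $\pi_q$ which has $q+1$ steps.
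\end{proof}

The next lemma takes the place of the homological epimorphism used in \cite{NY}. It applies to the affine \'etale site of an $\Fp$-algebra $R$, and also to the one-point site with $\cO=R$.

\begin{lem}\label{lem:tot}
Let $\cP^\bullet$ be a cosimplicial presheaf of connective $\Ei$-rings with each $\ov{\cP}{}^n$ discrete, together with a map to the constant cosimplicial object $\cO$. Assume that on stalks
\begin{enumerate}
\item[(a)] the map $\ov{\cP}{}^0\to\cO$ is surjective, and
\item[(b)] the $n+1$ maps $[0]\to[n]$ induce an equivalence $(L_{\cO/\ov{\cP}{}^0})^{\oplus(n+1)}\to L_{\cO/\ov{\cP}{}^n}$ for each $n$.
\end{enumerate}
Then the map $\lim_\Delta\lim_k\Gamma(\cP^\bullet/I^k)\to R$ exhibits its source as a spherical lift of $R$.
\end{lem}

\begin{proof}
Replace $\cO$ by the presheaf image of $\ov{\cP}{}^0$, which changes no stalk. This is also the image of every $\ov{\cP}{}^n$, since the codegeneracy $\ov{\cP}{}^n\to\ov{\cP}{}^0$ is surjective. Now $I$ is connective and Lemma \ref{lem:adic} applies sectionwise. For a connective spectrum $Y$ of finite type put
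\[
X(Y)=\lim_\Delta\lim_k\Gamma(Y\otimes_\Ss\cP^\bullet/I^k).
\]
We first show that $X(\Fp)\simeq R$.

Fix $n$ and write $\cP=\cP^n$. For a connective $\cP$-module $\cN$ let $\widehat\Gamma(\cN)=\lim_k\Gamma(\cN\otimes_\cP\cP/I^k)$. If $\cN$ is an $\cO$-module, then $\cN\to\cN\otimes_\cP\cO$ has a retraction. The tower $\cN\otimes_\cP I^k$ is therefore null, and $\Gamma(\cN)\simeq\widehat\Gamma(\cN)$. By extensions the same holds for $\cN=\ov\cP/F^j$.

On the other hand,
\[
F^j\otimes_\cP\cP/I^k=F^j\otimes_{\ov\cP}\cN_k,\qquad \cN_k=\ov\cP\otimes_\cP\cP/I^k.
\]
The module $\cN_k$ is connective, and its homotopy presheaves are killed by the $k$-th power of $\ker(\ov\cP\to\cO)$. Thus each $\tau_{\le q}\cN_k$ is a finite extension of shifts of discrete $\cO$-modules. By Lemma \ref{lem:adic} the tower $(F^j\otimes_{\ov\cP}\cN_k)_j$ is null, so $\lim_j\widehat\Gamma(F^j)=0$. We obtain equivalences, natural in $[n]$,
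\begin{equation}\label{eq:zigzag}
\widehat\Gamma(\ov\cP)\xrightarrow{\ \sim\ }\lim_j\widehat\Gamma(\ov\cP/F^j)\xleftarrow{\ \sim\ }\lim_j\Gamma(\ov\cP/F^j).
\end{equation}

By (b), the cosimplicial module $L_{\cO/\ov{\cP}{}^\bullet}[-1]$ receives a stalkwise equivalence from the \v Cech conerve of $0\to L_{\cO/\ov{\cP}{}^0}[-1]$. This conerve, augmented by $0$, is split, so every functor takes it to a limit diagram. As $\LSym^j$ commutes with stalks, we get $\lim_\Delta\Gamma(F^j/F^{j+1})=0$ for $j\ge1$. Together with \eqref{eq:zigzag}, this shows that $X(\Fp)\to\Gamma(\cO)=R$ is an equivalence.

The functor $X$ is exact and takes $p$-complete values. Since $X(\Z)/p=R$ is discrete, $X(\Z)$ is discrete and torsion free. Hence $X$ takes finitely generated abelian groups to discrete spectra. Furthermore $X(Y)=\lim_mX(\tau_{\le m}Y)$, because the tower $(\tau_{>m}Y\otimes\cP/I^k)_m$ is null. It follows that $X$ preserves $m$-connectivity for every $m\ge0$. In particular $X(\Ss)$ is connective. If $Y_m$ are the finite skeleta of the spectrum $\Fp$, starting with $Y_0=\Ss$, then
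\[
\Fp\otimes_\Ss X(\Ss)=\operatorname{colim}_mX(Y_m)=X(\Fp)=R.\qedhere
\]
\end{proof}

We turn to the algebra needed to check (b). Recall that $x_1,\dots,x_d$ is a $p$-basis of $R$ if every element equals $\sum_\alpha r_\alpha^px^\alpha$, with $0\le\alpha_i<p$, for unique $r_\alpha\in R$. Equivalently, the relative Frobenius of $\Fp[x]\to R$ is bijective. As relative Frobenius induces zero on cotangent complexes, it follows that $L_{R/\Fp[x]}=0$. Thus $L_{R/\Fp}=\Omega^1_R$ is free on the $dx_i$. Also $R$ is reduced and $\ker d=R^p$. A $p$-basis of $R$ remains one in every ind-\'etale $R$-algebra.

For a $\delta$-lift $A$ put $U=1+pA$ and consider the homomorphisms
\[
\ell\colon A^\times\to U,\quad \ell(u)=\varphi(u)/u^p,\qquad\qquad \beta\colon U\to R,\quad\beta(1+pc)=c\bmod p.
\]
The definition of $\xi$ gives
\begin{equation}\label{eq:xi}
(\xi-1)\dlog u=d\beta(\ell(u)).
\end{equation}
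We use the same notation on the stalks $A_x$ of $\cA$ at geometric points. These are strictly henselian local rings, henselian along $p$, with reduction $R_x=\cO_x$. For a multiplicative group, $-/p$ means the ordinary quotient by $p$-th powers.

\begin{lem}\label{lem:local}
Let $A$ be ordinary. Then $\ell\colon A_x^\times\to U_x$ is bijective on $p$-torsion, the map $A_x^\times/p\to U_x/p$ is surjective, and
\[
\dlog\colon R_x\otimes_{\Fp}\ker(A_x^\times/p\to U_x/p)\longrightarrow\Omega^1_{R_x}
\]
is an isomorphism. Hence $R_x\otimes_\Z\fib(\ell)\to L_{R_x/\Fp}$ is an equivalence.
\end{lem}

\begin{proof}
We drop the subscript. Write $(1+pc)^p=1+p^2g(c)$. For odd $p$ the polynomial $g(c)$ is congruent to $c$ modulo $p$, and for $p=2$ it is $c+c^2$. By Hensel's lemma $U^p=1+p^2A$, so $\beta$ identifies $U/p$ with $R$. Also $U[p]$ is trivial for odd $p$, and is $\{\pm1\}$ for $p=2$. Since $R$ is reduced, $R^\times$ has no $p$-torsion. So $A^\times[p]=U[p]$, on which $\ell$ is the identity.

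Since $\beta\ell(1+pc)=c^p$, the map $\beta\ell$ gives a map of exact sequences
\[
\begin{array}{ccccccccc}
0&\to&U/p&\to&A^\times/p&\to&R^\times/p&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&R^p&\to&R&\xrightarrow{d}&dR&\to&0.
\end{array}
\]
The left arrow is bijective, and the right one is $(\xi-1)\dlog$ by \eqref{eq:xi}. It therefore suffices to prove the following forms of the theorems of Lang and Cartier:
\begin{enumerate}
\item[(i)] $\xi-1$ is surjective on $\Omega^1_R$, and $R\otimes_{\Fp}\ker(\xi-1)=\Omega^1_R$;
\item[(ii)] $\dlog$ maps $R^\times/p$ bijectively onto $(\xi-1)^{-1}(dR)$.
\end{enumerate}

For (i), write $\xi(a)=Ba^{(p)}$ in a basis of $\Omega^1_R\cong R^d$. The matrix $B$ is invertible because $A$ is ordinary. For each $b$, the equations $a^{(p)}=B^{-1}(a+b)$ define a finite \'etale $R$-scheme of degree $p^d$, and it splits. So $\xi-1$ is surjective, and its kernel has dimension $d$ over $\Fp$ and injects into the fibre at the closed point. Over a field, $\Fp$-independent fixed vectors of a $p$-linear map are linearly independent, as one sees from a shortest relation. Nakayama's lemma now gives (i).

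In (ii), injectivity follows from $\ker d=R^p$. Let $x_1,\dots,x_d$ be a $p$-basis with dual derivations $\partial_i$, and let $\omega=\sum a_idx_i$ satisfy $(\xi-1)\omega\in dR$. Then $a_i=a_i^px_i^{p-1}+\partial_ib$ for some $b\in R$. Hence $\partial_ja_i=\partial_ia_j$ and $\partial_i^{p-1}a_i=-a_i^p$. The operators $\nabla_i=\partial_i-a_i$ thus commute, and Jacobson's formula gives $\nabla_i^p=-a_i^p-\partial_i^{p-1}a_i=0$. Put $Q=\prod_i\nabla_i^{p-1}$. Taking the commutator of $Q$ with each $x_i$ exactly $p-1$ times yields $\pm1$, so the image of $Q$ generates the unit ideal. As $R$ is local, this image contains a unit $u$. All $\nabla_i$ kill $u$, which means that $\omega=\dlog u$.
\end{proof}

\begin{lem}\label{lem:chart}
Let $A$ be ordinary, with $\Omega^1_R$ of constant rank $d$. There are a map $A\to A'$ of ordinary $\delta$-lifts and units $q_1,\dots,q_d\in A'$ with $\delta(q_i)=0$, such that $R'=A'/p$ is faithfully flat over $R$ and
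\[
L_{R'/R}=0=L_{R'/\Fp[q_1^{\pm1},\dots,q_d^{\pm1}]}.
\]
\end{lem}

\begin{proof}
Put $w_{i,0}=1$. By Lemma \ref{lem:local}, on successive affine \'etale covers we can choose sections $u_{i,m}$ of $\cA^\times$ and $w_{i,m+1}$ of $1+p\cA$ with
\[
w_{i,m}=\ell(u_{i,m})\,w_{i,m+1}^p\qquad(1\le i\le d,\ m\ge0),
\]
such that the $\dlog u_{i,0}$ form a basis of $\Omega^1$. Let $B$ be the $p$-completed colimit of the values of $\cA$ on these covers. Define $\delta$-rings and transition maps by
\[
B_m=B[v_{1,m}^{\pm1},\dots,v_{d,m}^{\pm1}],\qquad\varphi(v_{i,m})=w_{i,m}v_{i,m}^p,\qquad v_{i,m}\mapsto u_{i,m}v_{i,m+1}^p.
\]
The relations above say that the transition maps commute with $\varphi$. Let $A'$ be the $p$-completed colimit and let $q_i=v_{i,0}$, so that $\varphi(q_i)=q_i^p$.

Each $B_m/p$ is faithfully flat over $R$, hence so is $R'$. The relative Frobenius of $B_{m+1}/p$ over $B/p$ is injective with image $B_m/p$, and $B/p$ is ind-\'etale over $R$. So the relative Frobenius of $R\to R'$ is bijective. It follows that $R'$ is $p$-smooth, that $L_{R'/R}=0$, and that $A'$ is ordinary. Finally, the forms $\dlog q_i=\dlog u_{i,0}$ are a basis of $L_{R'/\Fp}$.
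\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(2)$: We apply Lemma \ref{lem:tot} to $\cP^\bullet=\Ss[M^\bullet(\cA)]$. Condition (a) holds because a local ring is spanned by its units. For (b) we work on a stalk. For any abelian group $M$ there is a natural equivalence $L_{\Fp[M]/\Fp}\simeq\Fp[M]\otimes_\Z M$, so
\[
L_{R_x/\Fp[M^n]}[-1]\simeq\fib(R_x\otimes_\Z M^n\to L_{R_x/\Fp}).
\]
By the definition of $M^n$ there is a cosimplicial fibre sequence $\fib(\ell)\to M^n\to U_x^{n+1}$. Lemma \ref{lem:local} therefore identifies the displayed module with $R_x\otimes_\Z U_x^{n+1}$, naturally in $[n]$. This is (b), so $\Ss_A$ is a spherical lift of $R$. The map $\theta\colon\pi_0\Ss_A\to A$ is an isomorphism modulo $p$ between $p$-complete torsion free rings, hence an isomorphism.

Let $\psi$ be the Frobenius lift of $\pi_0\Ss_A$, transported to $A$. It is natural in $A$, and we must show that $\psi=\varphi$. After splitting $A$ into finitely many factors we may apply Lemma \ref{lem:chart}. Since $A\to A'$ is injective, it suffices to treat $A'$. The elements $(q_i,1,\dots,1)\in M^n(A')$ give a map $\Ss[\Z^d]\to\Ss_{A'}$, so $\psi(q_i)=q_i^p=\varphi(q_i)$. Thus $\psi$ and $\varphi$ agree modulo $p$ and on the $q_i$. Since $\Omega^1_{R'/\Fp[q^{\pm1}]}=0$, they agree modulo every power of $p$.

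$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$: Fix $r\in R$ and a geometric point $x$. Write $M^n=M^n(A_x)$ and $J_n=\ker(\Z[M^n]\to R_x)$. A preimage of $r$ in $\pi_0\Ss_A$ gives an element $f\in\Z[M^0]/J_0^2$ above $r$ whose two cofaces in $\Z[M^1]/J_1^2$ agree. The derivations
\[
\kappa\colon\Z[M^n]\to R_x\otimes_{\Fp}M^n/p,\qquad[m]\mapsto\ov m\otimes m,
\]
where $\ov m$ is the image of $m$ in $R_x$, kill $J_n^2$ and commute with the cofaces. The two cofaces $A_x^\times=M^0\to M^1$, followed by the coordinate $w_0$, are $\ell$ and the trivial map. Hence $\kappa(f)$ lies in $R_x\otimes_{\Fp}\ker(A_x^\times/p\to U_x/p)$. Applying $\dlog$ and using \eqref{eq:xi}, we see that $dr$ is an $R_x$-linear combination of forms fixed by $\xi$. So the image of $\xi$ generates $\Omega^1_R$ at every point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rel}]
Apply Lemma \ref{lem:tot} on the one-point site to the \v Cech conerve $\cP^n=E[N^{n+1}]$ of $E\to E[N]$. Since $L_{R/\ov E}=0$, the module $L_{R/\ov{\cP}{}^n}[-1]$ is the base change of $L_{\ov{\cP}{}^n/\ov E}$ to $R$. So (b) is the K\"unneth formula, and $E'$ is a spherical lift of $R$.

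Now let $E'$ be any spherical lift of $R$ under $E$. The algebraic cotangent complex is the base change of the $\Ei$-cotangent complex along a map of connective rings which is bijective on $\pi_0$ \cite[Section 25.3.3]{SAG}. So the $\Ei$-cotangent complex of $\ov E\to R$ vanishes. That of $E\to E'$ is then connective with zero $\Fp$-homology, and hence admits no nonzero map to a $p$-complete module. The map $D\to\pi_0D/p$ is built from square zero extensions by $p$-complete modules, through the Postnikov tower of $D$ and the tower $\pi_0D/p^n$. Maps from $E'$ lift uniquely through each of them \cite[Section 7.4.1]{HA}. This proves the mapping property, which implies uniqueness.
\end{proof}

For Theorem \ref{thm:units} we need two classical results. Below, $V$ and $W$ are elementary abelian $p$-groups, $\tr\colon\Sigma^\infty_+BC_p\to\Ss$ is the transfer, $\tau\in\pi_0\Ss^{BC_p}$ is its class, and $\mathrm{pr}\colon\Sigma^\infty_+BC_p\to\Ss$ is the projection. Put $\lambda=\tr-p\cdot\mathrm{pr}$.

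\smallskip
\emph{The Segal conjecture} \cite{AGM,LMM}. There is a splitting
\[
\Ss_p^{BV}\simeq\bigoplus_{W\subset V}(\Sigma^\infty_+B(V/W))^\wedge_p.
\]
For $V=C_p$, the bottom cells of the two summands are $1$ and $\tau$. The $\Z_p$-module of maps $\Sigma^\infty_+BV\to(\Sigma^\infty_+BW)^\wedge_p$ is spanned by transfers to subgroups of $V$ followed by group homomorphisms to $W$.

\smallskip
\emph{The Whitehead conjecture} \cite{Kuhn,KP,MP}. The spectrum $\Z_{(p)}$ is the colimit of a sequence $\Ss_{(p)}=X_0\to X_1\to\cdots$ with layers $\Sigma^kL(k)$. Here $L(0)=\Ss_{(p)}$, and $L(k)$ is a retract of $\Sigma^\infty B(C_p^k)$ for $k\ge1$. The resulting complex
\[
\cdots\to L(2)\to L(1)\to L(0)\to\Z_{(p)}
\]
becomes exact after applying $[\Sigma^\infty Z,-]$, for every pointed space $Z$.

\smallskip
Let $E$ be flat and $A=\pi_0E$. As a spectrum, $E$ is the $p$-completed sum of spheres on any basis of $\ov E$. The same is true of any product of copies of $\Ss_p$, so $E$ is a retract of such a product. The groups $\pi_t\Ss_p^{BV}$ are finitely generated over $\Z_p$, and finite for $t\ge1$. Passing to products and retracts, we get
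\[
\pi_tE^{BV}=A\otimes_{\Z_p}\pi_t\Ss_p^{BV}.
\]
Likewise $E\to E^{tC_p}$ is an equivalence; see also \cite{BS1}. We obtain a natural map of $\Ei$-$E$-algebras $\Phi\colon E^{BC_p}\to E^{tC_p}\simeq E$ with $\Phi(\tau)=0$.

For a space $Z$, let $\Pw\colon\pi_0E^Z\to\pi_0E^{Z\times BC_p}$ be the total power operation \cite[Chapter VIII]{BMMS}. It is multiplicative, restricts to the $p$-th power on $Z$, and satisfies
\[
\Pw(a+b)=\Pw(a)+\Pw(b)+\tau\sum_{0<i<p}\tfrac1p\tbinom pia^ib^{p-i},\qquad\tau\Pw(a)=\tau a^p.
\]
On units it is the transfer of the cohomology theory $\gl E$. The composite $\Phi\Pw$ is induced by the Tate-valued Frobenius $E\to E^{tC_p}\simeq E$ \cite[Section IV.1]{NS}. This is a ring map, so it is the identity for $E=\Ss_p$. For $a\in A$, applying $\Phi$ and restricting to a point gives
\begin{equation}\label{eq:P}
\Pw(a)=\varphi(a)-\delta(a)\tau\quad\text{in}\quad\pi_0E^{BC_p}=A\oplus A\tau.
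\end{equation}

\begin{lem}\label{lem:rows}
For $E$ flat and $t\ge1$, the cochain complex $[\Sigma^tL(\bullet),\tau_{\ge1}\gl E]$ is acyclic.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the homotopy category of retracts of the spectra $(\Sigma^\infty_+BV)^\wedge_p$. Consider the contravariant additive functors on $\mathcal B$
\[
h(X)=[\Sigma^tX,\Ss_p],\qquad h_E(X)=[\Sigma^tX,\tau_{\ge1}\gl E].
\]
Both targets are $p$-complete, so we suppress the completion of $X$. We write $h(V)$ for $h(\Sigma^\infty_+BV)$, and similarly for other functors. Subfunctors, natural maps and exact sequences given on these objects extend to their retracts.

\emph{Step 1: the functor $h_E$.} View $\pi_tE^{BV}$ as a square zero ideal of $\pi_0E^{S^t\times BV}$. Then $z\mapsto1+z$ identifies $A\otimes_\Z h(V)$ with $h_E(V)$, compatibly with group homomorphisms in $V$. The transfer $h(V)\to h(V\times C_p)$ is $y\mapsto\tau y$. For $a\in A$ and $y\in h(V)$ we have $y^2=0$. Hence $\Pw(1+ay)=1+\tau ay+\Pw(a)\Pw(y)$ and $\tau\Pw(y)=0$. By \eqref{eq:P}, the transfer $h_E(V)\to h_E(V\times C_p)$ is therefore
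\begin{equation}\label{eq:transfer}
a\otimes y\longmapsto a\otimes\tau y+\varphi(a)\otimes\Pw(y).
\end{equation}
All these groups are killed by a power of $p$. So by the Segal conjecture, naturality on $\mathcal B$ can be checked on group homomorphisms and on these transfers.

\emph{Step 2: a universal case.} Take $E_0=\Ss[x]^\wedge_p$, where $\varphi(x)=x^p$. By \eqref{eq:transfer}, the groups
\[
H(V)=\bigoplus_{i\ge0}x^{p^i}\otimes h(V)
\]
form a subfunctor of $h_{E_0}$, and $T=\varphi\otimes1$ is a natural endomorphism of it. Thus $H(V)=h(V)[T]$ as a $\Z[T]$-module. Again by \eqref{eq:transfer}, we have exact sequences of functors
\begin{gather}
0\to H\xrightarrow{\ T\ }H\to h\to0,\label{eq:s1}\\
0\to A\otimes_\Z H\xrightarrow{1\otimes T-\varphi\otimes1}A\otimes_\Z H\to h_E\to0.\label{eq:s2}
\end{gather}
The last map in \eqref{eq:s1} takes the coefficient of $x$. The last map in \eqref{eq:s2} sends $a\otimes x^{p^i}\otimes y$ to $\varphi^i(a)\otimes y$. Since $A$ is flat over $\Z$, it suffices by \eqref{eq:s2} to show that $H(L(\bullet))$ is acyclic.

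\emph{Step 3: two applications of one homotopy.} Consider the chain map
\[
1\otimes\lambda\colon L(\bullet)\otimes\Sigma^\infty_+BC_p\longrightarrow L(\bullet).
\]
Its composite with $L(0)\to\Z_{(p)}$ is zero, as the transfer has degree $p$. The terms of its source are retracts of $p$-local suspension spectra. By the Whitehead conjecture, the usual induction for projective resolutions shows that it is chain homotopic to zero.

The Segal splitting gives a map of spectra $\Psi\colon\Ss_p^{BC_p}\to\Ss_p$ with $\Psi(1)=0$ and $\Psi(\tau)=1$. The natural composite
\[
h(X)\xrightarrow{\lambda^*}h(X\otimes\Sigma^\infty_+BC_p)\xrightarrow{\Psi}h(X)
\]
is the identity. So $h(L(\bullet))$ is acyclic. By \eqref{eq:s1}, $T$ is then bijective on the cohomology of $H(L(\bullet))$.

The ring map $\Phi$ induces a natural map $h_{E_0}(X\otimes\Sigma^\infty_+BC_p)\to h_{E_0}(X)$, which preserves $H$. For $y\in h(V)$ we have $\Phi(\tau y)=0$ and $\Phi\Pw(y)=y$. Hence $\Phi\circ\tr^*=T$ by \eqref{eq:transfer}, while $\Phi\circ\mathrm{pr}^*=1$. So $\Phi\circ\lambda^*=T-p$, and $T=p$ on the cohomology of $H(L(\bullet))$. These cohomology groups are $p$-power torsion and $p$ acts bijectively on them, so they vanish.
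\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
The space in question is $\Map(\Z,\gl E)$. Let $Y=(\gl E)_{(p)}$, so that $\tau_{\ge1}Y=\tau_{\ge1}\gl E$. The tower $\map(X_k,Y)$ has limit $\map(\Z,Y)$ and a spectral sequence with $\mathrm E_1^{k,t}=[\Sigma^tL(k),Y]$. By Lemma \ref{lem:rows}, $\mathrm E_2^{k,t}=0$ for all $t\ge1$ and all $k$.

Let $\Pi_i^k$ be the image of $\pi_i\map(X_{k+1},Y)$ in $\pi_i\map(X_k,Y)$. The derived couple gives $\Pi^0_i=\mathrm E_2^{0,i}$ and exact sequences
\[
\mathrm E_2^{k,i+k}\to\Pi_i^k\to\Pi_i^{k-1}\to\mathrm E_2^{k+1,i+k}.
\]
For $i\ge0$ and $k\ge1$ both outer terms vanish. So for $i\ge0$ the tower $\pi_i\map(X_k,Y)$ is pro-constant with value $\mathrm E_2^{0,i}$. By the Milnor sequence, $\Map(\Z,Y)$ is discrete and equals the kernel of $\pi_0Y\to[L(1),Y]$. Since $\gl E=Y\times_{\pi_0Y}A^\times$, the space $\Map(\Z,\gl E)$ is the discrete group of those $u\in A^\times$ for which
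\[
L(1)\xrightarrow{\partial}\Ss_{(p)}\xrightarrow{u}Y
\]
is null.

The map $\lambda$ vanishes on the base point, so we regard it as a map from $\Sigma^\infty BC_p$. It factors through $\partial$ by the Whitehead conjecture. Conversely $\partial$ factors through $\lambda$, because $L(1)$ is a retract of $\Sigma^\infty BC_p$ and $[\Sigma^\infty BC_p,\Ss_{(p)}]=\Z_p\lambda$ by the Segal conjecture. So the condition on $u$ is that $u\circ\lambda$ be null, that is, $\Pw(u)=u^p$. By \eqref{eq:P} this means $\delta(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Call a flat ring $E$ \emph{rigid} if the map in the theorem is an equivalence for all flat $D$. Theorem \ref{thm:units} and a two-term free resolution of $G$ show that every $\Ss[G]^\wedge_p$ is rigid. Completed tensor products of rigid rings are rigid, since they are coproducts on both sides. So it suffices to prove the first assertion. Finite products of rigid rings are also rigid: on both sides, a map out of a product is a decomposition of the target by idempotents together with maps between the factors.

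Call a map $E\to E'$ of flat rings \emph{formally \'etale} if $L_{\ov{E'}/\ov E}=0$. For a flat $E$-algebra $D$, Proposition \ref{prop:rel} applied to $D$ and to $\pi_0D$ gives
\[
\Map_E(E',D)\simeq\Hom_{\pi_0E}(\pi_0E',\pi_0D).
\]
In particular every map on the right is a $\delta$-map. Hence $E'$ is rigid if $E$ is.

Now suppose that $A=\pi_0E$ is ordinary. We may assume that $\Omega^1_R$ has constant rank, and choose $A\to A'$ as in Lemma \ref{lem:chart}. Let $E'$ be the spherical lift of $R'$ under $E$. Since $L_{R'/R}=0$, the $\delta$-lift of $R'$ over $A$ is unique, so $\pi_0E'=A'$. By Theorem \ref{thm:units} the $q_i$ define a map $\Ss[\Z^d]^\wedge_p\to E'$. It is formally \'etale, so $E'$ is rigid. Let $E^\bullet$ be the $p$-completed \v Cech conerve of $E\to E'$. Each $E^n$ is flat and formally \'etale over both $E$ and $E'$. In particular it is rigid.

Let $f\colon A\to\pi_0D$ be a $\delta$-map, and let $Z_f$ be the space of maps $E\to D$ inducing $f$. We must show that $Z_f$ is contractible. Let $D'$ be the spherical lift of $\ov D\otimes_RR'$ under $D$, with $p$-completed \v Cech conerve $D^\bullet$. Then $D=\lim_\Delta D^\bullet$. Indeed, $\pi_t(D^\bullet/p)=\pi_0D^\bullet\otimes_\Z\pi_t(\Ss/p)$ is a finite extension of copies of the Amitsur complex of the faithfully flat map $\ov D\to\ov{D'}$, and so it resolves $\pi_t(D/p)$.

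By formal \'etaleness, $f$ extends uniquely to a cosimplicial ring map $f^\bullet\colon\pi_0E^\bullet\to\pi_0D^\bullet$ that reduces to the evident map modulo $p$. It commutes with $\varphi$, since $f^\bullet\varphi$ and $\varphi f^\bullet$ agree on $A$ and modulo $p$. Let $Z$ be the space of maps of augmented cosimplicial rings
\[
(E\to E^\bullet)\longrightarrow(D\to D^\bullet)
\]
inducing $(f,f^\bullet)$. The restriction $Z\to Z_f$ is an equivalence. Indeed, once a map $E\to D$ is fixed, each $\Map_E(E^n,D^m)$ is the set $\Hom_R(\ov{E^n},\ov{D^m})$.

On the other hand, $D=\lim_\Delta D^\bullet$ and $\pi_0D\to\pi_0D'$ is injective. So $Z$ is also the space of cosimplicial maps $E^\bullet\to D^\bullet$ inducing $f^\bullet$. By rigidity, each $\Map_{\Ei}(E^n,D^m)$ is the set of $\delta$-maps on $\pi_0$. Hence this space is contractible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
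On flat rings with ordinary $\pi_0$, the functor $\pi_0$ is fully faithful by Theorem \ref{thm:univ}. By Theorem \ref{thm:main}, $A\mapsto\Ss_A$ is a section of it. This proves (1).

For (2) we may assume that $R$ has a $p$-basis $x_1,\dots,x_d$. Write $\xi(dx_1)\wedge\dots\wedge\xi(dx_d)=f\,dx_1\wedge\dots\wedge dx_d$, so that the ordinary locus is $\Spec R[1/f]$. Define $c\colon R\to R$ by $c(\sum r_\alpha^px^\alpha)=r_{(p-1,\dots,p-1)}$. It kills all partial derivatives. Since $\xi(dx_i)-x_i^{p-1}dx_i$ is exact, $f$ differs from $(x_1\cdots x_d)^{p-1}$ by a sum of partial derivatives, and so $c(f)=1$. If $gf=0$, then $g=c(g^pf)=0$. Thus $f$ is a nonzerodivisor, which proves (2).

In particular, every $\delta$-lift of a field as in (3) is ordinary. So (3) follows from (1).
\end{proof}

\begin{remark}\label{rem:exotic}
Theorem \ref{thm:main} produces lifts that are not formally \'etale over any spherical group ring. Let $p$ be odd and $A=\Z[y^{\pm1}]^\wedge_p$ with $\varphi(y)=(y+p)^p$. Then $\ell(y)=(1+p/y)^p$, so $A$ is ordinary by \eqref{eq:xi}. Every unit has the form $\zeta y^n\exp(pa)$ with $\zeta\in\mu_{p-1}$ and $a\in A$. It is killed by $\delta$ exactly when
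\[
\varphi(a)-pa=-n\log(1+p/y).
\]
If $a\ne0$, divide by the largest power of $p$ dividing $a$ and reduce modulo $p$. This exhibits a nonzero constant multiple of $y^{-1}$ as a $p$-th power, which is impossible. So $a=0$ and $n=0$. By Theorem \ref{thm:units}, $\Ss_A$ is a spherical lift of $\Fp[y^{\pm1}]$ whose only strict units are the constants $\mu_{p-1}$.
\end{remark}

\begin{remark}
A $\delta$-lift that is not ordinary may still come from a flat ring, but Theorem \ref{thm:univ} can then fail. The following is a variant of an example in \cite{CNY}. For $E=\Ss[x]^\wedge_p$ we have $\xi(dx)=x^{p-1}dx$, so $\pi_0E$ is ordinary only away from $x=0$. Let $D=\Ss_p\oplus\Ss_p$ be the trivial square zero extension. The fibre at $x=0$ of the $\Ei$-cotangent complex of $\Ss[x]$ has $\Ss$ as its summand of weight one. So the fibre of the split map $\Map_{\Ei}(E,D)\to\Map_{\Ei}(E,\Ss_p)$ over $x\mapsto0$ has $\Omega^\infty\Ss_p$ as a retract, and $\Map_{\Ei}(E,D)$ is not discrete.
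\end{remark}

\end{document}
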